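\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\centerline{\large\bf On the well-posedness of the Busenberg--Travis system}
\centerline{\large\bf with different mobilities}

\vspace*{0.4cm}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}

For two populations on the circle that are driven by a common pressure and have different
mobilities, we prove uniqueness and H\"older stability of entropy solutions of bounded variation
with positive total density, and construct such solutions for all times from large mixed or
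segregated initial data.

\section*{Introduction}

This paper is concerned with uniqueness for the cross-diffusion system
$$
\partial_tu=a\,\partial_x\bigl(u\,\partial_xp(u+v)\bigr),\qquad
\partial_tv=b\,\partial_x\bigl(v\,\partial_xp(u+v)\bigr),
$$
where $u,v\ge0$ are the densities of two populations, the pressure $p$ is an increasing function,
and the mobilities $a>b>0$ are different. The model goes back to Busenberg and Travis \cite{BT}
and to Gurtin and Pipkin \cite{GP}. Its diffusion matrix has rank one: the total density diffuses,
while the proportion of each species is transported and may be discontinuous.

Solutions in which the two species occupy disjoint intervals were constructed by Bertsch, Gurtin,
Hilhorst and Peletier \cite{BGHP}. If $a=b$, the total density satisfies a closed equation, which
makes mixed data accessible as well \cite{BGH}. For $a\ne b$ there is no such equation, and the
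behavior of an interface depends on which species displaces the other (see \cite{LLP}).
Druet, Hopf and J\"ungel \cite{DHJ} obtained unique classical solutions for smooth positive data
and short times. Hopf and J\"ungel \cite{HJ} constructed global measure-valued solutions by an
upwind scheme and showed that they agree with a strong solution as long as one exists.
The existence of global weak solutions on the circle for general data and linear pressure was
proved only recently, by Elbar \cite{E}, by compensated compactness. These results leave open
which weak solution is the right one and whether it is determined by its data. We know of no
uniqueness theorem for $a\ne b$ that covers discontinuous mixed solutions.

The same question arises for a related system, with equal mobilities and two different external
drifts. There, existence was proved in \cite{MP}, \cite{ES} and \cite{S}, and weak solutions
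were shown to be nonunique in \cite{CJSY} and \cite{EP}; see also \cite{Hyp}. In that system the
relative velocity of the species is a given function. In ours it is proportional to the unknown
pressure gradient, so that the hyperbolic and parabolic parts are coupled at the highest order.

Our results are as follows. Suppose that $u_0,v_0$ have bounded variation and that $u_0+v_0$ is
positive and Lipschitzian. Then Kruzhkov type inequalities for the proportion $u/(u+v)$ single out
at most one solution in a class of functions of bounded variation, and this solution depends
H\"older continuously on the data (Theorem~\ref{th1}). It exists on some time interval, and it
exists for all times if the density $u_0$ of the faster species does not oscillate too much near
the value zero (Theorem~\ref{th2}). The last condition holds if $u_0$ is bounded away from zero,
if $u_0$ is piecewise monotone, or if the data are segregated. Neither the data nor $a-b$ need be
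small. We do not treat a vanishing total density, and we do not claim uniqueness among solutions
of unbounded variation.

Two observations underlie the proofs. First, in comparing two solutions one need not estimate the
difference of their fluxes. It can be cancelled by a test function that itself solves a
Hamilton--Jacobi equation, a device borrowed from the pathwise viscosity solutions of Lions and
Souganidis \cite{LS}. The remaining terms are estimated by duality with a logarithmic loss, which
an Osgood type iteration tolerates. Second, the leading coupling term damps the variation of a
suitable transported variable, and this damping controls the growth of the flux. The variable is
a function of $u^{1/a}v^{-1/b}$, the combination used in the normal form of \cite{DHJ}. For the
system with drifts, the variation of a logarithmic ratio was estimated in \cite{MP} and \cite{ES}.

\section{Main results}

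Let $\T=\R/\mathbb{Z}$, $a>b>0$, $p\in C^2(0,\infty)$ and $p'>0$. Let $P$ be a primitive of
$sp'(s)$. For $r\in[0,1]$ set
$$
k(r)=b+(a-b)r,\qquad f(r)=\frac{ar}{k(r)},\qquad g(r)=f(r)-r=\frac{(a-b)r(1-r)}{k(r)}.
$$
We extend $g$ to a function in $C_0^\infty(\R)$ and put $f(r)=r+g(r)$ on $\R$.
In terms of the total density $s=u+v$, the proportion $r=u/s$ and the total flux $q$,
the system reads
\begin{equation}\label{e1}
s_t+q_x=0,\qquad (sr)_t+\bigl(qf(r)\bigr)_x=0,\qquad q=-k(r)P(s)_x .
\end{equation}
We write $\|\cdot\|_n$ for the norm in $L^n(\T)$ and $\Var$ for the total variation on $\T$.

A pair of nonnegative functions $u,v\in C([0,T];L^1(\T))$ is called an {\it admissible solution} if

\, {\rm (i)} \, $s$, $1/s$, $s_x$ and $\Var r(t)$ are bounded and $q_x\in L^2((0,T)\times\T)$,

\, {\rm (ii)} \, equations (\ref{e1}) hold in the sense of distributions,

\, {\rm (iii)} \, for almost every $\kappa\in[0,1]$, in the sense of distributions,
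\begin{equation}\label{ent}
\bigl(s|r-\kappa|\bigr)_t+\bigl(q\,|f(r)-f(\kappa)|\bigr)_x+\sgn(r-\kappa)\,g(\kappa)\,q_x\le0 .
\end{equation}

These are Kruzhkov's inequalities \cite{Kr} for the second equation in (\ref{e1}), with $s$ and
$q$ regarded as coefficients.

\begin{theorem}\label{th1}
There is at most one admissible solution with given initial data. Moreover, if $(u_1,v_1)$ and
$(u_2,v_2)$ are admissible solutions on $[0,T]$ with $\int u_1\,dx=\int u_2\,dx$ and
$\int v_1\,dx=\int v_2\,dx$, then $d(t)=\|u_1(t)-u_2(t)\|_1+\|v_1(t)-v_2(t)\|_1$ satisfies
$$
d(t)\le C\,d(0)^{\gamma},\qquad t\in[0,T],
$$
where $C,\gamma>0$ depend only on $a,b,p,T$ and the bounds in {\rm (i)}.
\end{theorem}

Before turning to the proof, we describe what (iii) means at an interface.

\begin{example}\label{ex1}\rm
Suppose that (i) and (ii) hold and that $r$ takes only the values $0$ and $1$.
Then $f(r)=r$, and for $0<\kappa<1$ we have $\sgn(r-\kappa)=2r-1$,
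$$
|r-\kappa|=\kappa+(1-2\kappa)r,\qquad |f(r)-f(\kappa)|=f(\kappa)+(1-2f(\kappa))r .
$$
By (\ref{e1}) the left side of (\ref{ent}) equals $-2g(\kappa)\,q\,r_x$. Hence a segregated
solution is admissible precisely when $q\,r_x\ge0$. The slower species may displace the faster
one, but not conversely.
\end{example}

The proof of Theorem \ref{th1} rests on three lemmas. The first is proved by Holmgren's method.
As for continuity equations in \cite{BDRS}, the adjoint equation is solved with smoothed
coefficients, and the gradient of its solution is estimated independently of the smoothing.
For a function $\Psi$ on $\R$ we write $\Psi_h(x)=h^{-1}\Psi(x/h)$. We fix a probability density
$\rho\in C_0^\infty(\R)$. Convolutions with these kernels are taken in $x$.

\begin{lemma}\label{l1}
Let $c$ and $A$ be functions on $[0,T]\times\T$ lying between two positive constants. Suppose that
$A_x$ is bounded and that, for some $\mu\in L^2(0,T)$,
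\begin{equation}\label{ct}
\|c(t_2)-c(t_1)\|_1\le\int_{t_1}^{t_2}\mu\,dt,\qquad t_1<t_2 .
\end{equation}
Let $w$ be Lipschitzian on $[0,T]\times\T$ and let $cw_t-(Aw_x)_x=R$, where $R$ is bounded.
Suppose that for almost every $t$ and all $\varphi\in W^{1,1}(\T)$
\begin{equation}\label{R}
\Bigl|\int_\T R(t)\varphi\,dx\Bigr|\le
E\bigl(\|\varphi_x\|_1+(\Lambda+t^{-1/2})\|\varphi\|_1\bigr)+\nu(t)\|\varphi\|_\infty ,
\end{equation}
with numbers $E\ge0$ and $\Lambda\ge1$. Then for $\Psi\in C_0^\infty(\R)$ and $0<h\le1$
\begin{equation}\label{grad}
\|w_x(t)*\Psi_h\|_\infty\le Ct^{-1/2}\|w(0)\|_\infty+CE\bigl(\Lambda+\log(2/h)\bigr)
+C_h\|\nu\|_{L^2(0,T)} .
\end{equation}
If $\nu=0$, then also, for $0\le t_0<t$,
\begin{equation}\label{sup}
\|w(t)\|_\infty\le C\|w(t_0)\|_\infty+CE\bigl(\sqrt{t-t_0}+\Lambda(t-t_0)\bigr).
\end{equation}
The constants depend only on $\Psi$ and on the bounds for $T$, $c$, $A$, $A_x$, $\|\mu\|_{L^2}$,
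and $C_h$ depends also on $h$.
\end{lemma}

\begin{proof}
Extend $c$ and $A$ to all times by functions constant in time, and let $\bar c,\bar A$ be their
mollifications in $(t,x)$. They obey the same bounds, and
$\bar\mu(t)=\|\bar c_t(t)\|_1$ is bounded in $L^2$. Fix $t$ and $h$. For the moment let $\Psi$ be
any smooth function such that $\Psi'$ has compact support. In the backward time $\tau=t-t'$
consider the bounded solution on $\R$ of
$$
\psi_\tau=\bar A(\psi_x/\bar c)_x,\qquad \psi|_{\tau=0}=\Psi(x/h),
$$
and put $\varphi=\psi_x/\bar c$. Then $(\bar c\varphi)_\tau=(\bar A\varphi_x)_x$.

Let $d_i=2^ih$, $J_0=[0,h^2]$ and $J_i=[d_{i-1}^2,d_i^2]$ for those $i\ge1$ for which
$d_{i-1}^2\le t$. For $l\in\mathbb{Z}$ let $K_{il}=[ld_i,(l+1)d_i]$, and let $o_{il}$ be the
oscillation of $\psi$ on the rectangle
$$
[d_i^2/16,d_i^2]\times[(l-2)d_i,(l+3)d_i].
$$
For $i=0$ we take $J_0$ as the time interval, and we add $1$ to $o_{0l}$ if the space interval
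meets the support of $\Psi'(x/h)$.

The equation for $\psi$ has the divergence form
$\psi_\tau=(\bar A\psi_x/\bar c)_x-(\bar A_x/\bar c)\psi_x$ with a bounded drift.
By Aronson's estimate \cite{Ar} its fundamental solution is at most
$C\tau^{-1/2}\exp(-|x-x'|^2/C\tau)$ on bounded time intervals, where $C$ does not depend on the
smoothness of the coefficients. Since constants are solutions, this gives
\begin{equation}\label{osc}
\sum_l o_{il}\le C,\qquad\hbox{and}\qquad \sum_l o_{il}\le Ch/d_i\quad\hbox{if }\Psi\in C_0^\infty .
\end{equation}
Caccioppoli's inequality for $\psi$ minus a constant bounds the integral of $\varphi^2$ over an
intermediate rectangle by $Cd_io_{il}^2$. Now multiply the equation for $\varphi$ by
$\zeta^2\varphi$, where $\zeta$ is a cut-off function for this intermediate rectangle, equal to $1$
on $J_i\times K_{il}$. Besides the usual terms there appears only
$$
\Bigl|\int\bar c_\tau\zeta^2\varphi^2\,dx\Bigr|\le C\bar\mu\sup_x|\zeta\varphi|^2
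\le C\bar\mu\,\|\zeta\varphi\|_{L^2(\R)}\|(\zeta\varphi)_x\|_{L^2(\R)} .
$$
As $\bar\mu^2$ is integrable, Young's and Gronwall's inequalities yield
\begin{equation}\label{loc}
\sup_{\tau\in J_i}\int_{K_{il}}\varphi^2\,dx+\int_{J_i}\int_{K_{il}}\varphi_x^2\,dx\,d\tau
\le Cd_i^{-1}o_{il}^2 .
\end{equation}
For $i=0$ there is no cut-off in time, and the initial terms are covered by the definition of
$o_{0l}$. By the Cauchy--Schwarz inequality,
$$
\sup_{\tau\in J_i}\int_\R|\varphi|\,dx\le C\sum_lo_{il},\qquad
\int_{J_i}\int_\R|\varphi_x|\,dx\,d\tau\le Cd_i\sum_lo_{il}.
$$
Replace $\varphi$ by the sum of its integer translates, which is a function on $\T$.
By (\ref{osc}) and (\ref{loc}) its norm in $L^2(0,t;H^1(\T))$ is at most $C_h$, and
\begin{gather}
\|\varphi(\tau)\|_1\le C,\qquad \int_0^\tau\|\varphi_x\|_1\,d\tau'\le C(\sqrt\tau+h),\label{k1}\\
\|\varphi(\tau)\|_1\le Ch\tau^{-1/2},\qquad \int_0^t\|\varphi_x\|_1\,d\tau\le Ch\log(2/h)
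\quad\hbox{if }\Psi\in C_0^\infty.\label{k2}
\end{gather}

The equations for $w$ and $\varphi$ give
\begin{multline*}
\int_\R h^{-1}\Psi'(x/h)\,w(t,x)\,dx=\int_\T\bar c\varphi w\,dx\Big|_{t'=t_0}
+\int_{t_0}^t\int_\T R\varphi\,dx\,dt'\\
+\int_{t_0}^t\int_\T\bigl[(\bar c-c)w_t\varphi+(\bar A-A)w_x\varphi_x\bigr]\,dx\,dt' .
\end{multline*}
For fixed $h$ the last integral tends to zero with the mollification parameter.
Take $\Psi'=\rho$, use (\ref{R}) and (\ref{k1}), and let $h\to0$. This proves (\ref{sup}) at the
point $x=0$. If $\Psi\in C_0^\infty$, the left side equals $-h\int\Psi_hw_x\,dx$.
Taking $t_0=0$ and using (\ref{R}), (\ref{k2}) and $\int_0^t(t'(t-t'))^{-1/2}dt'=\pi$, we obtain
(\ref{grad}) at $x=0$ for the reflected kernel. The other points are handled by translation.
\end{proof}

With an admissible solution we associate the Lipschitzian functions $M,F$ on $[0,T]\times\R$
that vanish at the origin and satisfy
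$$
M_x=s,\quad M_t=-q,\qquad F_x=sr,\quad F_t=-qf(r).
$$
The function $s$ is continuous, because it is Lipschitzian in $x$ and continuous in $t$ with
values in $L^1$. The variation of $qf(r)$ is at most $C(1+\|q_x\|_2)$. Hence by (\ref{e1}) the
function $c=1/k(r)$ satisfies (\ref{ct}) with $\mu=C(1+\|q_x\|_2)$.

For two admissible solutions with equal masses, the differences $w=M_1-M_2$ and $z=F_1-F_2$ are
periodic in $x$. Subtracting the identities $c_i\partial_tM_i=P(s_i)_x$ and using
$z_x-r_2w_x=s_1(r_1-r_2)$, we find
\begin{equation}\label{dif}
c_1w_t-(Aw_x)_x=R,\qquad R=q_2(c_1-c_2)=q_2\,\beta\,(z_x-r_2w_x),
\end{equation}
where
$$
A=\int_0^1P'\bigl(s_2+\lambda(s_1-s_2)\bigr)\,d\lambda,\qquad \beta=-(a-b)\frac{c_1c_2}{s_1}.
$$
The coefficients $c_1$ and $A$ satisfy the hypotheses of Lemma \ref{l1}. The functions $\beta$ and
$\beta r_2$ are bounded and have variation in $x$ bounded uniformly in $t$.

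\begin{lemma}\label{l2}
The flux $q$ of an admissible solution is continuous on $(0,T]\times\T$, and
\begin{equation}\label{ll}
\|(q(t)*\rho_h)_x\|_\infty+h^{-1}\|q(t)-q(t)*\rho_h\|_\infty\le C\bigl(t^{-1/2}+\log(2/h)\bigr),
\quad 0<h\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{dif}) with the given solution as the second one and its shift in time by $\delta$ as
the first one. Put $w^\delta=w/\delta$ and $z^\delta=z/\delta$. These functions are uniformly
bounded and converge in $L^2$ to $-q$ and $-qf(r)$ as $\delta\to0$. For almost every $t$ we have
$q(t)\in H^1(\T)$, and integration by parts gives
$$
\frac1\delta\int R\varphi\,dx=-\int\beta\,(z^\delta-rw^\delta)\,q_x\varphi\,dx
+O(\|\varphi\|_{W^{1,1}}),
$$
uniformly in $\delta$. If $z^\delta-rw^\delta$ is replaced by its limit $-qg(r)$, the first term
on the right becomes $\frac12\int\beta g(r)\varphi\,(q^2)_x\,dx$. Another integration by parts
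shows that this is also $O(\|\varphi\|_{W^{1,1}})$. Thus $R/\delta$ satisfies (\ref{R}) with
$E=C$, $\Lambda=1$ and
$$
\nu(t)=C\,\|z^\delta-rw^\delta+qg(r)\|_2\,\|q_x\|_2 .
$$
The first norm is bounded and tends to zero in measure, so $\nu\to0$ in $L^2$.
Applying (\ref{grad}) to $w^\delta$ and letting $\delta\to0$, we get, for each
$\Psi\in C_0^\infty$ and almost every $t$,
$$
\|(q(t)*\Psi_h)_x\|_\infty\le C\bigl(t^{-1/2}+\log(2/h)\bigr).
$$
The map $t\mapsto q(t)=-k(r(t))P(s(t))_x$ is weakly-$*$ continuous in $L^\infty$, so this holds for
all $t>0$. The choice $\Psi=\rho$ bounds the first term in (\ref{ll}). For $\Psi(x)=x\rho(x)$ we
have $\partial_h\rho_h=-(\Psi_h)_x$, and integration in $h$ bounds the second term.
By (\ref{ll}) the functions $q(t)$, $t\ge t_0>0$, are equicontinuous. Together with the weak
continuity in $t$ this proves the joint continuity.
\end{proof}

\begin{lemma}\label{l3}
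The function $F$ is a viscosity solution of $F_t+q\,f(F_x/s)=0$ in $(0,T)\times\R$.
\end{lemma}

\begin{proof}
Fix a point $(t,x)$, let $\bar s,\bar q$ be the values of $s,q$ there, and set
$$
r^\lambda(\tau,\xi)=r(t+\lambda\tau,x+\lambda\xi),\qquad
F^\lambda(\tau,\xi)=\lambda^{-1}\bigl(F(t+\lambda\tau,x+\lambda\xi)-F(t,x)\bigr).
$$
Since $q_x\in L^2$, the integral of $|q_x|$ over a square of side $O(\lambda)$ centered at $(t,x)$
is $o(\lambda)$. By (i) and (\ref{e1}) the derivatives of $sr$ have mass $O(\lambda)$ on this
square. Therefore, along a sequence $\lambda\to0$, we have $r^\lambda\to r^0$ almost everywhere and
$F^\lambda\to F^0$ locally uniformly, with $F^0_\xi=\bar sr^0$ and $F^0_\tau=-\bar qf(r^0)$.
The last term of (\ref{ent}) disappears in the limit. So $r^0$ is an entropy solution, of bounded
variation in $\xi$, of $\bar s\,r_\tau+\bar q\,f(r)_\xi=0$.

For a smooth function $H$ of one variable and Lipschitzian initial data, the space derivative of the
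viscosity solution of $F_\tau+H(F_\xi)=0$ is the entropy solution of the corresponding
conservation law (see \cite{KR}). By uniqueness of entropy solutions, $F^0$ is a viscosity solution
of $F^0_\tau+\bar qf(F^0_\xi/\bar s)=0$. If a $C^1$ function touches $F$ at $(t,x)$ from above or
from below, its differential touches $F^0$ at the origin from the same side. The required
inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $e(t)=\max_{t'\le t}\bigl(\|w(t')\|_\infty+\|z(t')\|_\infty\bigr)$.
We shall find $\delta\in(0,1)$ such that, for all small $\varepsilon$ and
$L=\log(2/\varepsilon)$,
\begin{equation}\label{step}
e(t_0)\le\delta\varepsilon\quad\Longrightarrow\quad e(t)\le10\varepsilon
\quad\hbox{for }t\le\min(T,t_0+\delta/L).
\end{equation}
Assume $e(t_0)\le\delta\varepsilon$, and let $t_1$ be the largest time in this range with
$e(t_1)\le10\varepsilon$. By continuity it suffices to show that $e(t_1)\le9\varepsilon$.
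The constants $C$ below do not depend on $\delta$ or $\varepsilon$.

We begin with $w$. Let $q_2^\varepsilon=q_2*\rho_\varepsilon$ and write
$$
R=q_2^\varepsilon\beta(z_x-r_2w_x)+(q_2-q_2^\varepsilon)(c_1-c_2).
$$
Integrating by parts in the first term and using (\ref{ll}) in both, we see that (\ref{R}) holds
on $[0,t_1]$ with $E=C\varepsilon$, $\Lambda=L$ and $\nu=0$. Recall that $w_x=s_1-s_2$ is
Lipschitzian in $x$. Lemma~\ref{l1} with $h=\varepsilon$ gives, for $t\in(t_0,t_1]$,
\begin{equation}\label{par}
\|w(t)\|_\infty\le C\sqrt\delta\,\varepsilon,\qquad
\|s_1(t)-s_2(t)\|_\infty\le C\varepsilon(L+t^{-1/2}).
\end{equation}

Next we estimate $z$. By the method of characteristics, the problem
$$
\Phi_\sigma=g(\Phi_\theta),\qquad \Phi(\theta,0)=2\sqrt{1+\theta^2}
$$
has a smooth solution on a strip $|\sigma|\le\sigma_0$. We take $\sigma_0\le1$ so small that
$|\Phi(\theta,\sigma)-\Phi(\theta,0)|\le1$ there. Let $\bar s=s_1*\rho_\varepsilon$ and
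$K=28/\inf s_1$. For $t\in[t_0,t_1]$ and $|x-\xi|\le K\varepsilon$ set
\begin{gather*}
\theta=M_1(t,x)-M_2(t,\xi),\qquad \sigma=\theta-\bar s(t,x)(x-\xi),\\
\chi=\varepsilon\Phi(\theta/\varepsilon,\sigma/\varepsilon),\qquad
U=F_1(t,x)-F_2(t,\xi)-\chi .
\end{gather*}
Since $\sigma=w(t,\xi)+O(\varepsilon^2)$, by (\ref{par}) we have
$|w|,|\sigma|\le\sigma_0\varepsilon$ if $\delta$ and $\varepsilon$ are small.
So $\chi$ is well defined, and by Lemma \ref{l2} it is of class $C^1$ for $t>0$.
From $0\le\partial_xF_1\le\partial_xM_1$ we obtain
\begin{equation}\label{U}
U(t,x,\xi)\le z(t,\xi)+3\varepsilon-|M_1(t,x)-M_1(t,\xi)|,\qquad U(t,x,x)\ge z(t,x)-4\varepsilon .
\end{equation}
The function $U$ is invariant under $(x,\xi)\mapsto(x+1,\xi+1)$. By (\ref{U}) and the choice of
$K$, its maximum $U^*(t)$ over $(x,\xi)$ is attained, and only at points with
$|x-\xi|<K\varepsilon$.

Let $\kappa$ denote the value of $\Phi_\theta$, so that $\Phi_\theta+\Phi_\sigma=f(\kappa)$.
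Below $s_1,q_1,\bar s$ are evaluated at $(t,x)$ and $s_2,q_2$ at $(t,\xi)$. We have
\begin{align*}
\chi_x&=\kappa s_1+g(\kappa)\bigl(s_1-\bar s-\bar s_x(x-\xi)\bigr),\\
-\chi_\xi&=\kappa s_2+g(\kappa)(s_2-\bar s),\\
\chi_t&=f(\kappa)(q_2-q_1)+g(\kappa)\,(q_1*\rho_\varepsilon)_x\,(x-\xi).
\end{align*}
By (\ref{ll}) and (\ref{par}) the three terms containing $g(\kappa)$ are
$O(\varepsilon(L+t^{-1/2}))$. Hence
\begin{equation}\label{ham}
\bigl|\chi_t+q_1f(\chi_x/s_1)-q_2f(-\chi_\xi/s_2)\bigr|\le C\varepsilon(L+t^{-1/2}).
\end{equation}
The difference $q_1-q_2$ has cancelled.

Suppose that a $C^1$ function $\Gamma(t)$ touches $U^*$ from above at a point of $(t_0,t_1)$.
Then $F_1(t,x)-F_2(t,\xi)-\chi-\Gamma$ has an interior local maximum. By Lemma \ref{l3} and the
usual doubling of the time variable, at this point
$$
\Gamma'+\chi_t+q_1f(\chi_x/s_1)-q_2f(-\chi_\xi/s_2)\le0 .
$$
By (\ref{ham}), $dU^*/dt\le C\varepsilon(L+t^{-1/2})$ in the viscosity sense, and so
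$U^*(t)\le U^*(t_0)+C\sqrt\delta\,\varepsilon$. Now (\ref{U}) gives
$z\le(\delta+7+C\sqrt\delta)\varepsilon\le8\varepsilon$ on $[t_0,t_1]$ if $\delta$ is small.
Interchanging the two solutions, we get the same bound for $-z$. Thus $e(t_1)\le9\varepsilon$,
and (\ref{step}) is proved.

Apply (\ref{step}) successively with $\varepsilon_n=(10/\delta)^n\varepsilon$ for as long as
$\varepsilon_{n+1}\le\sqrt\varepsilon$. For small $\varepsilon$ the number of steps is at least a
fixed multiple of $L$, and each step has length at least $\delta/L$. Hence there is $T_0>0$,
independent of $\varepsilon$, such that $e(t_0)\le\delta\varepsilon$ implies
$e(t)\le\delta\sqrt\varepsilon$ for $t\le\min(T,t_0+T_0)$. Repeating this finitely many times,
we obtain $e(T)\le Ce(0)^{2\gamma}$ with some $\gamma>0$. This includes the case $e(0)=0$.
Finally, $e(0)\le2d(0)$, and $d(t)\le Ce(t)^{1/2}$ by interpolation, because $w_x$ and $z_x$ have
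bounded variation.
\end{proof}

We now show that the class in which uniqueness holds contains a solution.

\begin{theorem}\label{th2}
Let $u_0,v_0\ge0$ have bounded variation, and let $s_0=u_0+v_0$ be positive and Lipschitzian.
Then an admissible solution with these data exists on some interval $[0,T]$. If
\begin{equation}\label{O}
\Var\log(u_0+\eta)\le C\bigl(1+\log(1/\eta)\bigr)\qquad\hbox{for all }\eta\in(0,1],
\end{equation}
then it exists on every interval $[0,T]$, and $\Var r(t)\le C(1+t)$.
\end{theorem}

We use the upwind scheme with continuous time and mesh size $h$, where $1/h\in\mathbb{N}$.
The unknowns $s_j$ and $r_j$ are periodic in $j$. Their initial values are those of the right
continuous versions of $s_0$ and $u_0/s_0$ at the points $jh$. The flow from a neighboring cell
$i=j\pm1$ into the cell $j$ is
$$
q_{ij}=h^{-1}k(r_i)\bigl(P(s_i)-P(s_j)\bigr)^+ ,
$$
and the scheme is
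\begin{equation}\label{sch}
hs_j'=\sum_{i=j\pm1}(q_{ij}-q_{ji}),\qquad
h(s_jr_j)'=\sum_{i=j\pm1}\bigl(q_{ij}f(r_i)-q_{ji}f(r_j)\bigr).
\end{equation}
It follows that
\begin{equation}\label{rj}
hs_jr_j'=\sum_{i=j\pm1}q_{ij}\bigl(f(r_i)-f(r_j)\bigr)+h\,g(r_j)s_j' .
\end{equation}
The right sides are locally Lipschitzian in the unknowns, and the set where
$\min s_0\le s_j\le\max s_0$ and $0\le r_j\le1$ for all $j$ is invariant. So (\ref{sch}) has a
global solution.

Write $\Delta s_j=s_{j+1}-s_j$, and similarly for other grid functions. Norms of grid functions
carry the weight $h$. The flux between the cells $j$ and $j+1$ is $q_j=q_{j,j+1}-q_{j+1,j}$.
It has the sign of $-\Delta s_j$, and $h|q_j|$ is comparable to $|\Delta s_j|$. Set
$$
m=\|q\|_\infty,\qquad D=1+\sum_j(|q_j|+|q_{j+1}|)|\Delta q_j|,\qquad
I=\frac1h\sum_j\frac{(\Delta q_j)^2}{1+|q_j|+|q_{j+1}|}.
$$
We shall use Harten's observation \cite{Ha}: terms of the form
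$\sum_{i=j\pm1}\alpha_{ij}(\ell_i-\ell_j)$ with $\alpha_{ij}\ge0$ in an equation for $\ell_j'$ make a
nonpositive contribution to the derivative of $\sum_j|\Delta\ell_j|$. Applied to $s_j$, it gives
$\|q\|_1\le C$. By periodicity of $s_j$, each of $q^+$ and $q^-$ vanishes somewhere. Hence
\begin{equation}\label{mD}
m^2\le D,\qquad \|q\|_3^3\le CD .
\end{equation}
In the next three lemmas the constants do not depend on $h$ or $t$.

\begin{lemma}\label{l4}
For every $\delta>0$ there is $C_\delta$ such that $D\le\delta I+C_\delta$.
\end{lemma}

\begin{proof}
We have $h^2s_j'=\alpha_j\Delta s_j-\alpha_{j-1}\Delta s_{j-1}$, where the $\alpha_j(t)$ are
measurable and lie between two positive constants. For bounded solutions of such equations, the
discrete Nash continuity estimate (see \cite[Appendix B]{GOS}) states, after rescaling, that
$$
|s_i(t)-s_j(t)|\le C\bigl(h|i-j|/\sqrt t\,\bigr)^{\gamma_0}
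$$
with some $\gamma_0>0$. Multiplying the equation by $s_j-s_j(0)$ we also get
$\|s(t)-s(0)\|_2^2\le Ct$. If $t\le1$ and $|s_j(t)-s_j(0)|\ge\delta$ for some $j$, then the same
inequality with $\delta/2$ holds on cells of total length at least $c_\delta\sqrt t$. This forces
$t\ge t_\delta>0$. Combining these facts, we find a bounded nondecreasing function $\omega$ with
$\omega(0+)=0$ such that $|s_i(t)-s_j(t)|\le\omega(h|i-j|)$ for all $h$ and $t$.

Suppose that $m\ge1$ and, say, $q_{j_0}=m$. Let $n\ge1$ be the first integer with
$q_{j_0+n}<m/2$, and let $\lambda=nh$. The Cauchy--Schwarz inequality gives $I\ge m/(12\lambda)$.
On the other hand, $m\lambda\le C|s_{j_0+n}-s_{j_0}|\le C\omega(\lambda)$. In particular
$\lambda\le C/m$, and so $m^2\le C\omega(C/m)\,I$. Therefore $m^2\le\delta I+C_\delta$ for every
$\delta>0$. It remains to note that $D\le1+CI^{1/2}(1+m)$, by the Cauchy--Schwarz inequality and
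the bound on $\|q\|_1$.
\end{proof}

The next lemma contains the damping effect. Set $Z=\sum_jq_j^2|\Delta r_j|$ and
$J(t)=\int_0^tD\,dt'$.

\begin{lemma}\label{l5}
There is a constant $C_0$ such that, for every $t$,
$$
\sum_j|\Delta r_j(t)|+\int_0^tZ\,dt'\le C\Bigl(1+J(t)+\Var\log\bigl(u_0+e^{-C_0J(t)}\bigr)\Bigr).
$$
\end{lemma}

\begin{proof}
Let $r\mapsto Y(r,s)$ be the flow of the vector field $g$ on $[0,1]$ at time $-\log s$, and let
$y\mapsto X(y,s)$ be its inverse. These are smooth increasing diffeomorphisms of $[0,1]$, and
$$
Y_r\,g(r)=g(Y),\qquad sY_s=-g(Y),\qquad sX_s=g(X).
$$
For $y_j=Y(r_j,s_j)$ the last term of (\ref{rj}) cancels:
\begin{equation}\label{yj}
y_j'=\frac{Y_r(r_j,s_j)}{hs_j}\sum_{i=j\pm1}q_{ij}\bigl(f(r_i)-f(r_j)\bigr).
\end{equation}
Let $q_{ij}>0$, so that $P(s_i)-P(s_j)=hq_{ij}/k(r_i)$. Adding and subtracting $f(X(y_j,s_i))$,
we write
$$
f(r_i)-f(r_j)=\alpha(y_i-y_j)+B\,\frac{hq_{ij}}{k(r_i)},\qquad
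B=\frac{f(X(y_j,s_i))-f(X(y_j,s_j))}{P(s_i)-P(s_j)},
$$
where $\alpha,B\ge0$. Since $f(X(0,s))=0$,
$$
B=B_0+O(y_jhq_{ij}),\qquad B_0=\frac{f'(r_j)g(r_j)}{s_jP'(s_j)}=O(y_j).
$$
By the identity $1/k=1/b-(1/b-1/a)f$ we have
$$
\bigl(1+(1/b-1/a)Bhq_{ij}\bigr)\bigl(f(r_i)-f(r_j)\bigr)=\alpha(y_i-y_j)+B\,\frac{hq_{ij}}{k(r_j)} .
$$
We divide by the first factor, which is at least $1$, and substitute in (\ref{yj}).
Since $f'=ab/k^2$ on $[0,1]$, the result is
$$
y_j'=\sum_{i=j\pm1}\alpha_{ij}(y_i-y_j)+Q_j\,y_j\,G(y_j,s_j)
+O\Bigl(y_jh\sum_{i=j\pm1}q_{ij}^3\Bigr),
$$
where $\alpha_{ij}\ge0$,
$$
Q_j=(q_{j-1}^+)^2+(q_j^-)^2,\qquad
G(y,s)=\frac{ab(a-b)(1-y)}{k(y)\,k(X(y,s))^3\,s^2P'(s)} .
$$
As $k$ and $X(\cdot,s)$ are increasing, we have $G\ge0$ and $G_y\le-c<0$.

Let $C_0=2(1+\max G)$. Fix $t$ and put $\eta(t')=\exp\bigl(C_0(J(t')-J(t))\bigr)\le1$ for $t'\le t$.
The functions $\ell_j=\log(y_j+\eta)$ satisfy, with new coefficients $\alpha_{ij}\ge0$,
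$$
\ell_j'=\sum_{i=j\pm1}\alpha_{ij}(\ell_i-\ell_j)+H(y_j,s_j,Q_j)
+O\Bigl(h\sum_{i=j\pm1}q_{ij}^3\Bigr),\qquad
H=\frac{QyG+C_0D\eta}{y+\eta}.
$$
By (\ref{mD}), $Q_j\le2D$. For $0\le Q\le2D$ we have $C_0D-QG\ge Q$, and since $y+\eta\le2$,
$$
H_y=\frac{QyG_y}{y+\eta}-\frac{\eta\,(C_0D-QG)}{(y+\eta)^2}\le-cQ,\qquad |H_s|\le CQ,\qquad |H_Q|\le C,
$$
with constants independent of $\eta$. The increments $\Delta\ell_j$ and $\Delta y_j$ have the same
sign. By Harten's observation, $V=\sum_j|\Delta\ell_j|$ therefore satisfies
$$
V'+c\sum_jQ_j|\Delta y_j|\le C\sum_j|\Delta Q_j|+C\sum_jQ_j|\Delta s_j|+C\|q\|_3^3\le CD .
$$
Moreover, $\sum_j|Q_j-q_j^2|\le D$ and $|\Delta r_j|\le C|\Delta y_j|+Ch|q_j|$.
Hence $V'+cZ\le CD$, and we integrate this over $[0,t]$. At the final time $\eta=1$, so
$\sum_j|\Delta r_j(t)|\le C(1+V(t))$. At the initial time $y$ is the product of $u_0$ and a smooth
positive function of $(r,s)$, so $V(0)\le C+C\Var\log(u_0+\eta(0))$.
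\end{proof}

\begin{lemma}\label{l6}
For every $t$ one has $\int_0^tI\,dt'\le C\bigl(1+J(t)+\int_0^tZ\,dt'\bigr)$.
If $J(T)$ and $\sup_{t\le T}\sum_j|\Delta r_j|$ are bounded uniformly in $h$, then so are
$\sup_{t\le T}m$ and $\int_0^T\|\Delta q/h\|_2^2\,dt$.
\end{lemma}

\begin{proof}
Let $c_j=1/k(r_j)$ if $q_j\ge0$ and $c_j=1/k(r_{j+1})$ otherwise. Then
$hc_jq_j=P(s_j)-P(s_{j+1})$, and so
\begin{equation}\label{qj}
h^2(c_jq_j)'=P'(s_{j+1})\Delta q_j-P'(s_j)\Delta q_{j-1}.
\end{equation}
When $q_j\ne0$, the function $c_j$ is differentiable, and (\ref{rj}) gives
$$
h|c_j'|\le C\sum_{i=j\pm1}\bigl(|q_i||\Delta r_i|+|q_i-q_j|\bigr).
$$
Let $\Theta\in C^2(\R)$ be even and convex with $\Theta(0)=0$, and let
$\Theta^\sharp(q)=q\Theta'(q)-\Theta(q)\ge0$. The function $c_j\Theta(q_j)$ is locally Lipschitzian.
Its derivative is $\Theta'(q_j)(c_jq_j)'-c_j'\Theta^\sharp(q_j)$ if $q_j\ne0$, and zero otherwise.
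Summation by parts yields
\begin{multline}\label{Th}
\frac{d}{dt}\,h\sum_jc_j\Theta(q_j)+\frac ch\sum_j\Delta q_j\,\bigl(\Theta'(q_{j+1})-\Theta'(q_j)\bigr)\\
\le C\sum_j\sum_{i=j\pm1}\Theta^\sharp(q_j)\bigl(|q_i||\Delta r_i|+|q_i-q_j|\bigr).
\end{multline}
First take $\Theta''(q)=1/(1+|q|)$. Then $\Theta^\sharp(q_j)\le|q_j|\le|q_i|+|q_i-q_j|$, so the
right side is at most $C(Z+D)$. The second term on the left is at least $cI$. Since $q(0)$ is
bounded, the first assertion follows.

The second assertion is proved by the Moser--Alikakos iteration \cite{Al}. Take $\Theta(q)=q^n$,
where $n\ge2$ is a power of two, and let $\zeta_j=q_j|q_j|^{n/2-1}$. We have
$$
n\,\Delta q_j\,(q_{j+1}^{n-1}-q_j^{n-1})\ge(\Delta\zeta_j)^2
+\frac n4\max(|q_j|,|q_{j+1}|)^{n-2}(\Delta q_j)^2 .
$$
On the right of (\ref{Th}), the terms with $\Delta r_i$ contribute at most
$Cnm\|\zeta\|_\infty^2$. By Young's inequality, the other terms are absorbed by the left side up to
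$Cnm^2\|\zeta\|_2^2$. Since
$\|\zeta\|_\infty^2\le C\|\zeta\|_2(\|\zeta\|_2+\|\Delta\zeta/h\|_2)$, we obtain
$$
\frac{d}{dt}\,h\sum_jc_j\zeta_j^2+c\,\|\Delta\zeta/h\|_2^2\le Cn^2(1+m^2)\|\zeta\|_2^2 .
$$
Let $W_n=\sup_{t\le T}\|\zeta\|_2^2+\int_0^T\|\Delta\zeta/h\|_2^2\,dt$. As $\int_0^Tm^2dt\le J(T)$,
Gronwall's inequality bounds $W_2$, and hence also $\int_0^Tm^4\,dt$. For $n\ge4$ we use H\"older's
inequality in time and Nash's inequality
$\|\zeta\|_2^6\le C\|\zeta\|_1^4(\|\zeta\|_2^2+\|\Delta\zeta/h\|_2^2)$. They give
$$
W_n\le Cm(0)^n+Cn^2W_n^{1/3}\sup_t\|\zeta\|_1^{4/3},\quad\hbox{so}\quad
W_n\le Cm(0)^n+Cn^3\sup_t\|q\|_{n/2}^n .
$$
Thus $N_n=\max\bigl(m(0),\sup_t\|q\|_n\bigr)$ satisfies $N_n\le(Cn^3)^{1/n}N_{n/2}$.
The product of these factors converges, which bounds $\sup_tm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Lemmas \ref{l4}--\ref{l6} give, for every $\delta>0$,
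\begin{equation}\label{J}
J(t)\le C\delta\Bigl(1+J(t)+\Var\log\bigl(u_0+e^{-C_0J(t)}\bigr)\Bigr)+C_\delta t .
\end{equation}
Under (\ref{O}) the expression in brackets is at most $C(1+J(t))$. Choosing $\delta$ small, we get
$J(t)\le C(1+t)$ for all $t$. Without (\ref{O}) the expression is at most $Ce^{C_0J(t)}$.
We then choose first $\delta$ and next $T$ so small that the right side of (\ref{J}) is at most
$1/2$ whenever $t\le T$ and $J(t)\le1$. By continuity, $J(T)\le1$.

In either case Lemma \ref{l5} bounds the variation of $r$ on $[0,T]$ uniformly in $h$, by $C(1+t)$
in the first case. Lemma \ref{l6} then bounds $q$ and $\Delta s/h$ in $L^\infty$, and
$\Delta q/h$ and $s'$ in $L^2$. By (\ref{rj}), $\|r'\|_1$ is bounded in $L^2(0,T)$.
So along a subsequence the piecewise constant interpolants of $s_j$ converge uniformly, and those of
$r_j$ converge in $C([0,T];L^1)$, to functions $s,r$ with the prescribed initial values.
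The upwind values of $r$ have the same limit in $L^1$. Therefore the fluxes converge weakly to
$q=-k(r)P(s)_x$, and $\Delta q/h$ converges weakly in $L^2$ to $q_x$. This proves (i) and (ii).

Finally, subtract $\kappa$ times the first equation in (\ref{sch}) from the second, and multiply by
$\sgn(r_j-\kappa)$. Since $f$ increases on $[0,1]$, for almost every $t$
\begin{multline*}
h\bigl(s_j|r_j-\kappa|\bigr)'\le\sum_{i=j\pm1}\bigl(q_{ij}|f(r_i)-f(\kappa)|-q_{ji}|f(r_j)-f(\kappa)|\bigr)\\
-\sgn(r_j-\kappa)\,g(\kappa)\,\Delta q_{j-1}.
\end{multline*}
For all but countably many $\kappa$ the set $\{r=\kappa\}$ has measure zero. For such $\kappa$ the
functions $\sgn(r_j-\kappa)$ converge strongly in $L^2$, and (\ref{ent}) follows in the limit.
\end{proof}

\section{Corollaries and examples}

We first list some data to which the global result applies.

\begin{corollary}\label{c1}
Let $u_0,v_0\ge0$ have bounded variation, and let $u_0+v_0$ be positive and Lipschitzian.
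Suppose that $\inf u_0>0$, or that $u_0v_0=0$, or that $u_0$ is piecewise monotone with finitely
many pieces. Then there is exactly one admissible solution on $[0,\infty)$ with these data.
As $h\to0$, the whole family of solutions of {\rm(\ref{sch})} converges to it in $C([0,T];L^1(\T))$
for every $T$.
\end{corollary}

\begin{proof}
In the first two cases $u_0$ takes values in $\{0\}\cup[\delta,\infty)$ for some $\delta>0$.
On this set the function $\log(\cdot+\eta)$ has Lipschitz constant at most
$C_\delta(1+\log(1/\eta))$. In the third case each monotone piece and each junction contributes at
most $\log(1+\|u_0\|_\infty/\eta)$ to the variation. So (\ref{O}) holds. By the proof of
Theorem~\ref{th2} the approximations are relatively compact and all their limit points are
admissible. By Theorem \ref{th1} these limit points coincide.
\end{proof}

\begin{remark}\label{r1}\rm
The reflection $x\mapsto-x$ preserves admissibility. By uniqueness, even data give an even solution,
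whose flux vanishes at $x=0$ and $x=1/2$. Both theorems therefore apply to an interval with no-flux
boundary conditions, admissibility being required of the even periodic extension.
\end{remark}

The last example shows that the admissible solution with segregated data need not be one of the
segregated solutions of the type considered in \cite{BGHP}.

\begin{example}\rm
Let $s_0$ be even, positive, Lipschitzian and strictly decreasing on $[0,1/2]$. Let $u_0=s_0$ for
$|x|<1/4$ and $u_0=0$ elsewhere. Then the admissible solution is not segregated on any time
interval $(0,T)$.

Indeed, take $1/h\equiv2\pmod4$. The discrete solution is even, and (\ref{qj}) preserves the
inequalities $q_j\ge0$ for $0\le j<1/(2h)$. Hence $q\ge0$ on $[0,1/2]$ in the limit.
Suppose that $r\in\{0,1\}$ for $t<T$. Then $dF=r\,dM$, so $F$ is a function of $M$. Thus there is a
single interface in $(0,1/2)$, given by $M(t,x)=M(0,1/4)$, and $r$ jumps down across it.
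By Example~\ref{ex1}, $q=0$ on the interface, which therefore stays at $x=1/4$.

Consequently, on each of the intervals $(0,1/4)$ and $(1/4,1/2)$ the function $s$ solves a
uniformly parabolic equation in divergence form with no-flux boundary conditions. After even
reflection, the strong maximum principle gives $s(t,1/4)>s_0(1/4)$ from the first interval and
$s(t,1/4)<s_0(1/4)$ from the second. This contradicts the continuity of $s$. So the faster species
penetrates the slower one immediately.
\end{example}

\end{document}
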